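# Average analytic ranks of elliptic curves with prescribed torsion: bounds uniform in the number field, and a bound below 25/14

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under GRH we bound the average analytic rank of elliptic curves with a prescribed torsion subgroup G, ordered by height. Over ℚ and for |G| ≥ 5, the best known bounds 18.5, 36.5, 54.5, 72.5 are lowered to 2.5, 3.5, 4.5, 5.5. Over a general number field, the known bounds grow linearly with the degree, and we replace them by absolute constants. For the family of all elliptic curves over ℚ, we show that the average is strictly less than Young's bound 25/14.

## 1. Introduction

Let $K$ be a number field of degree $d_K$. The naive height of $E:y^2=x^3+Ax+B$ is $\prod_vH_v(A,B)$, where
$$H_v=\max(|A|_v^3,|B|_v^2)\quad(v\mid\infty),\qquad H_{\mathfrak p}=(N\mathfrak p)^{-12\min(\lfloor v_{\mathfrak p}(A)/4\rfloor,\lfloor v_{\mathfrak p}(B)/6\rfloor)}.$$
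Let $\mathcal E_{K,G}(X)$ be the set of isomorphism classes of $E/K$ of height at most $X$ such that $G$ embeds in $E(K)$. Write $r_E$ for the analytic rank, and put
$$\bar r(K,G)=\limsup_{X\to\infty}\frac1{|\mathcal E_{K,G}(X)|}\sum_{E\in\mathcal E_{K,G}(X)}r_E .$$

Let **GRH($K$)** be the following hypothesis: for every elliptic curve $E/K$, the completed $L$-function is entire of order one, has the usual functional equation, and satisfies the Riemann hypothesis. Over $\mathbb Q$ only the last part is conjectural.

We consider the groups $G=\mathbb Z/m\times\mathbb Z/n$, with $m\mid n$, whose modular curve has genus zero. We assume $\zeta_m\in K$. These are the five groups of order at most 4 and the following groups, for which $12\nu$ is the degree of the $j$-map.

| $\nu$ | $(m,n)$ |
|---|---|
| 1 | (1,5), (1,6), (2,4), (3,3) |
| 2 | (1,7), (1,8), (2,6), (4,4) |
| 3 | (1,9), (1,10), (3,6) |
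| 4 | (1,12), (2,8) |
| 5 | (5,5) |

Over $\mathbb Q$ these are Mazur's fifteen groups.

### Previous results

All of the following assume GRH($K$).

* Cho and Jeong [CJ] bounded $\bar r(\mathbb Q,G)$. For $|G|\ge5$ their bound is $30\nu+\frac12$. For the larger groups they assumed moment conditions, which were later removed (see [CJP]).
* Cho, Jeong and Park [CJP] obtained $\bar r(K,G)\le18\nu d_K+\frac12$ for $|G|\ge5$.
* Phillips [Ph] proved $\bar r(K,0)\le(9d_K+1)/2$.
* For $\bar r(\mathbb Q,0)$, Brumer [Br] obtained $2.3$, Heath-Brown [HB] obtained $2$, and Baier and Zhao [BZ] obtained $27/14$. Young [Y] obtained $25/14$, using GRH for Dirichlet $L$-functions as well. This is recorded as the best known bound in [PS].

### New results

**Theorem A.** *Assume GRH($K$).*

1. *If $|G|\ge5$ and $K/\mathbb Q$ is abelian, then $\bar r(K,G)\le\nu+\frac32$.*
2. *If $|G|\ge5$ and $K$ is arbitrary, then $\bar r(K,G)\le3\nu-\frac12$.*
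3. *For arbitrary $K$ and $G=0,\ \mathbb Z/2,\ \mathbb Z/3,\ \mathbb Z/4,\ (\mathbb Z/2)^2$, the number $\bar r(K,G)$ is at most $\frac{23}{10},\ \frac52,\ \frac52,\ 3,\ \frac{11}4$ respectively.*

**Theorem B.** *Assume GRH($\mathbb Q$) and GRH for Dirichlet $L$-functions. There is an absolute constant $\delta>0$ such that*
$$\bar r(\mathbb Q,0)\le\frac{25}{14}-\delta .$$

Over $\mathbb Q$, Theorem A compares with earlier work as follows.

| $G$ | [CJ] | [CJP] | Theorem A |
|---|---|---|---|
| $\mathbb Z/2$ | 9.5 | | **2.5** |
| $\mathbb Z/3$ | 18.5 | | **2.5** |
| $\mathbb Z/4$ | 18.5 | | **3** |
| $(\mathbb Z/2)^2$ | 10.5 | | **2.75** |
| $\mathbb Z/5,\ \mathbb Z/6,\ \mathbb Z/2\times\mathbb Z/4$ | 30.5 | 18.5 | **2.5** |
| $\mathbb Z/7,\ \mathbb Z/8,\ \mathbb Z/2\times\mathbb Z/6$ | 60.5 | 36.5 | **3.5** |
| $\mathbb Z/9,\ \mathbb Z/10$ | 90.5 | 54.5 | **4.5** |
| $\mathbb Z/12,\ \mathbb Z/2\times\mathbb Z/8$ | 120.5 | 72.5 | **5.5** |

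The case $(K,G)=(\mathbb Q,0)$ of Theorem A is Brumer's theorem. Young [Y, §8] also treats some smoothly weighted torsion families over $\mathbb Q$ under wider hypotheses. For $K=\mathbb Q$ and $2\le|G|\le4$ we claim no improvement on those density theorems. The constant $\delta$ in Theorem B is very small, and we have not computed it.

### Method

We use the explicit formula, as in [Br]. The main point of Theorem A is that, for $|G|\ge5$, the trace of Frobenius is essentially its own Fourier transform on the parameter plane. Poisson summation therefore leads back to the same family of curves, and GRH can be applied to the dual sum. This is analogous to the treatment of quadratic twists in [HB]. We also bound the conductor using the number of cusps rather than the height.

For Theorem B, note that Young's bound can be sharp only if the normalized low zeros lie on the lattice $\frac97\mathbb Z$, where his test function vanishes. That would force the sums over primes near $X^u$ and near $X^{7/9-u}$ to coincide. We exclude this by correlating both sums with a sum over almost-primes. The necessary new estimate, Proposition 6.1(ii), goes beyond Young's range $X^{7/9}$. Lower bounds by correlation with sieve weights appear, for the zeta function, in [GGOS].

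We write $e(x)=e^{2\pi ix}$. "Negligible" means smaller than any fixed negative power of the main parameter.

## 2. The explicit formula

A *test function* is an even real function $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R)$. Put $q=N\mathfrak p$ and $\lambda_E(\mathfrak p)=a_{\mathfrak p}(E)/\sqrt q$, and let $N_E$ be the norm of the conductor. Set
$$Z_E(\phi)=\sum_\gamma\phi(\gamma L/2\pi),$$
where $\gamma$ runs over the ordinates of the nontrivial zeros. As $L\to\infty$, uniformly for $\log N_E\ll L$, the explicit formula [IK, Theorem 5.12] gives
$$\begin{aligned}Z_E(\phi)={}&\hat\phi(0)\frac{\log N_E}L-\frac2L\sum_{\mathfrak p}\frac{\lambda_E(\mathfrak p)\log q}{\sqrt q}\hat\phi\Big(\frac{\log q}L\Big)\\&+\frac2L\sum_{\mathfrak p}\frac{(2-\lambda_E(\mathfrak p)^2)\log q}q\hat\phi\Big(\frac{2\log q}L\Big)+o(1).\end{aligned}\tag{2.1}$$
The coefficients may be changed by $O(1)$ at the primes dividing any ideal $\mathfrak n$ of norm $e^{O(L)}$, because $\sum_{\mathfrak p\mid\mathfrak n}q^{-1/2}\log q\ll\sqrt L$. By Mertens' theorem,
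$$\frac2L\sum_{\mathfrak p}\frac{\log q}q\hat\phi\Big(\frac{j\log q}L\Big)\longrightarrow\frac{\phi(0)}j\qquad(j=1,2).\tag{2.2}$$

Fix a test function $\kappa$ with $\kappa\ge0$, $\hat\kappa\ge0$, $\kappa(0)=1$ and $\operatorname{supp}\hat\kappa\subset(-1,1)$. Define
$$\phi_{\sigma,\varepsilon}(x)=\kappa(\varepsilon x)\Big(\frac{\sin\pi\sigma x}{\pi\sigma x}\Big)^2.$$
This function $\phi$ satisfies $0\le\phi\le1=\phi(0)$, $\hat\phi\ge0$ and $\hat\phi(0)\le1/\sigma$. Its Fourier transform is supported in $(-\sigma-\varepsilon,\sigma+\varepsilon)$. Under GRH we have $r_E\le Z_E(\phi)$.

## 3. The families

Write $z=(a,b)$, $t\cdot z=(t^{w_0}a,t^{w_1}b)$ and $w=w_0+w_1$. For $|G|\le4$ put $\nu=1$ and use the following standard models. Here $D$ is the radical of the discriminant, $c$ is its weighted degree, and $\theta$ will be the admissible support.

| $G$ | $E_z$ | $(w_0,w_1)$ | $D$ | $c$ | $\theta$ |
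|---|---|---|---|---|---|
| $0$ | $y^2=x^3+ax+b$ | (4,6) | $4a^3+27b^2$ | 12 | 20/3 |
| $\mathbb Z/2$ | $y^2=x(x^2+ax+b)$ | (2,4) | $b(a^2-4b)$ | 8 | 4 |
| $\mathbb Z/3$ | $y^2+axy+by=x^3$ | (1,3) | $b(a^3-27b)$ | 6 | 3 |
| $\mathbb Z/4$ | $y^2=x((x+b)^2+a^2x)$ | (1,2) | $ab(a^2+4b)$ | 5 | 2 |
| $(\mathbb Z/2)^2$ | $y^2=x(x-a)(x-b)$ | (2,2) | $ab(a-b)$ | 6 | 8/3 |

The marked point of order 4 is $(-b,ab)$.

For $|G|\ge5$ the modular curve is $\mathbb P^1_K$ and carries a universal curve (see [CJP, §2]). This curve is semistable at the cusps, since additive reduction in residue characteristic zero allows a torsion group of order at most 4. Let $E_z$ be its minimal homogeneous Weierstrass model, and take $(w_0,w_1)=(1,1)$ and $\theta=2$. Let $D$ be the squarefree form vanishing at the cusps. By the genus formula, its degree is $c=2\nu+2$.

In every case $E_z$ has a short model $y^2=x^3+f(z)x+g(z)$. The polynomials $f,g$ have weighted degrees $4\nu,6\nu$, and their only common zero is the origin. The $K^\times$-orbits of points $z\in K^2$ with $D(z)\ne0$ correspond bijectively to isomorphism classes of pairs $(E,\iota)$, where $\iota:G\hookrightarrow E(K)$ has a fixed Weil pairing on $G[m]$.

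Let $S$ be a finite set of places containing the infinite places and those dividing $6|G|\operatorname{disc}K$. Choose it so that these models have integral coefficients and retain the above properties modulo every $\mathfrak p\notin S$. For such $\mathfrak p$ and $z\in\mathbb F_q^2$, put
$$\lambda_{\mathfrak p}(z)=q^{-1/2}\big(q+1-\#E_z(\mathbb F_q)\big),$$
counting the singular point if there is one. Then $|\lambda_{\mathfrak p}|\le2$ and $\lambda_{\mathfrak p}(0)=0$. Where $D=0$ we have $|\lambda_{\mathfrak p}|\le q^{-1/2}$. Fourier coefficients on $\mathbb F_q^2$ are normalized by the factor $q^{-2}$.

**Lemma 3.1.**

(a) *For $a\ne0$ we have $\sum_b\lambda_{\mathfrak p}(a,b)^2=q+O(\sqrt q)$.*

(b) *If $|G|\le4$, then $\sum_b\lambda_{\mathfrak p}(a,b)=0$ for all $a$. If $G=0$ or $(\mathbb Z/2)^2$, then $|\hat\lambda_{\mathfrak p}|\le1/q$.*

(c) *If $|G|\ge5$, then $\lambda_{\mathfrak p}$ descends to $\mathbb P^1(\mathbb F_q)$, and its mean $\mu_{\mathfrak p}$ there satisfies $|\mu_{\mathfrak p}|\le(c-4)q^{-1/2}$. If moreover $K/\mathbb Q$ is abelian, then $\sum_{q\le Y}\mu_{\mathfrak p}\sqrt q\log q=o(Y)$.*

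*Proof.* (a) The $j$-invariant is a nonconstant function of $b$. Hence the symmetric square of the associated rank two sheaf is geometrically irreducible. It is also tame, with boundedly many singular points. The claim follows from Deligne's theorem; see [D2, §3.5] and [Mi].

(b) Let $\chi$ be the quadratic character. For a model $y^2=C(x)$ we have $\lambda_{\mathfrak p}=-q^{-1/2}\sum_x\chi(C(x))$.

* For $G=0,\ \mathbb Z/2,\ (\mathbb Z/2)^2$ and fixed $x$, the value $C(x)$ is either identically zero or a nonconstant linear function of $b$.
* For $\mathbb Z/4$, the sum $\sum_b\chi((x+b)^2+a^2x)$ is independent of $x\neq0$, and $\sum_x\chi(x)=0$.
* For $\mathbb Z/3$, the equation has exactly $q(q-1)+q=q^2$ solutions $(x,y,b)$.

This proves the first claim. In the Fourier transform for $G=0$, the sum over $b$ is a Gauss sum, and the sum over $a$ then determines $x$. For $(\mathbb Z/2)^2$, the variables $x,\ x-a,\ x-b$ give a product of three Gauss sums. In both cases the triple sum is at most $q^{3/2}$ in absolute value.

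(c) Let $\mathcal F$ be the middle extension to $\mathbb P^1$ of the rank two sheaf of the family. It is geometrically irreducible and has $c$ singular points, all multiplicative. Thus $H^0=H^2=0$, and the Euler–Poincaré formula gives $\dim H^1=c-4$. By [D2, Théorème 3.2.3], $H^1$ is pure of weight 2. The trace formula now gives $(q+1)\sqrt q\,|\mu_{\mathfrak p}|\le(c-4)q$.

For the last claim only primes $\mathfrak p\mid p$ of degree one matter. By the Eichler–Shimura relation [D1], the sum of $a_p(E)$ over all pairs $(E,\iota)$ over $\mathbb F_p$ is, up to $O(1)$, a fixed linear combination of the $p$-th coefficients of weight three newforms. Each primitive value of the Weil pairing accounts for an equal share. When $K$ is abelian, the split primes form a union of residue classes. The claim therefore follows from the prime number theorem for Dirichlet twists of these newforms. (This use of weight three forms follows [CJP].) ∎

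## 4. Smooth averages over $K$

Let $\mathbb A$ be the adele ring of $K$, with its self-dual measure. For $T>0$, let $C_T$ be the compact set of idele classes of norm $1/T$, with its invariant probability measure. For a function $\Phi$ on $\mathbb A^2$ and a $K^\times$-invariant function $F$ on $K^2\setminus\{0\}$, put
$$\langle F\rangle_{\Phi,T}=T^{-w}\int_{C_T}\sum_{z\in K^2\setminus\{0\}}\Phi(t\cdot z)F(z)\,dt,\qquad I(\Phi,T)=\langle1\rangle_{\Phi,T}.$$

Let $s(y)$ be the idele equal to $y^{1/d_K}$ at every infinite place and to $1$ elsewhere. Every class in $C_T$ has a representative $s(1/T)t_0$ with $t_0$ in a fixed compact set. Hence, for Schwartz–Bruhat $\Phi$, lattice point counting and Poisson summation give
$$I(|\Phi|,T)\ll1\quad\text{for all }T>0,\qquad I(\Phi,T)\to\int\Phi\quad(T\to\infty).\tag{4.1}$$
The first bound needs only compact support at the finite places and rapid decay at infinity.

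Put $r(z)=r_{E_z}$ if $D(z)\ne0$, and $r(z)=0$ otherwise. Let $\beta=c-4$ if $|G|\ge5$ and $K/\mathbb Q$ is not abelian, and let $\beta=0$ otherwise. The bounds in Theorem A are the values of
$$B_G=\frac12+\frac c\theta+\beta .$$

**Proposition 4.1.** *Assume GRH($K$). If $\Phi\ge0$ is a compactly supported Schwartz–Bruhat function, then $\limsup_{T\to\infty}\langle r\rangle_{\Phi,T}\le B_G\int\Phi$.*

*Proof.* Enlarge $S$ so that $\Phi$ has the factor $1_{\mathcal O_{\mathfrak p}^2}$ at each $\mathfrak p\notin S$. All sums over primes below omit $S$. For a function $u$ on $\mathbb F_q^2$, put $\Phi[u](z)=\Phi(z)\,u(z_{\mathfrak p}\bmod\mathfrak p)$. Take $L=\log T$ and $\phi=\phi_{\sigma,\varepsilon}$, with $\tau=\sigma+\varepsilon<\theta$.

*The conductor.* Let $\mathfrak p\notin S$ and $z\in\mathcal O_{\mathfrak p}^2$. If $z\not\equiv0\pmod{\mathfrak p}$, the reduction is semistable. If $z\equiv0$, then $v_{\mathfrak p}(D(z))\ge2$, because $D$ has no linear terms. In both cases the conductor exponent is at most $v_{\mathfrak p}(D(z))$. The exponents at $S$ are bounded. By the product formula, if $t\cdot z$ is integral outside $S$, then
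$$N_{E_z}\ll|t|^{-c}\prod_{v\in S}|D(t\cdot z)|_v.\tag{4.2}$$
In particular $N_{E_z}\ll T^c$ on the support of our average.

The same computation bounds the product of the norms of the primes outside $S$ dividing $D(t\cdot z)$. So in (2.1) we may replace $\lambda_{E_z}(\mathfrak p)$ by $\lambda_{\mathfrak p}(t_{\mathfrak p}\cdot z)$. We may also include the points with $D(z)=0$: their total weight is $o(1)$, and both prime terms are $O(1)$ there. It remains to estimate $I(\Phi[\lambda_{\mathfrak p}],T)$ and $I(\Phi[\lambda_{\mathfrak p}^2-1],T)$.

*Poisson summation.* We have
$$T^{-w}\sum_{z\in K^2}\Phi[u](t\cdot z)=\sum_{\xi\in K^2}\widehat{\Phi[u]}(t^{-1}\cdot\xi).$$
The coordinates $\xi_0,\xi_1$ lie in $\mathfrak p^{-1}\mathfrak a$ for a fixed fractional ideal $\mathfrak a$. Each term is a Fourier coefficient of $u$ multiplied by $O_J\big(\prod_i(1+T^{w_i/d_K}\|\xi_i\|)^{-J}\big)$.

Nonzero elements of $\mathfrak p^{-1}\mathfrak a$ have norm $\gg1/q$, so this lattice is $\gg q^{-1/d_K}$-separated. The sum of the $i$-th decay factor over $\xi_i\neq0$ is therefore $O(q/T^{w_i})$. It is negligible if $q\le T^{w_i-\epsilon}$.

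*Squares of primes.* Here $q\le T^{\tau/2}$ and $\tau/2<w_1$, so only $\xi_1=0$ matters. By Lemma 3.1(a),
$$I(\Phi[\lambda_{\mathfrak p}^2-1],T)\ll q^{-1/2}(1+q/T^{w_0})+T^{-w}\ll q^{-1/2}+T^{-1/4}.$$
By (2.2), the last sum in (2.1) contributes $\frac12\int\Phi+o(1)$.

*Primes, when $|G|\le4$.* By Lemma 3.1(b), $I(\Phi[\lambda_{\mathfrak p}],T)$ is negligible for $q\le T^{w_1-\epsilon}$. This settles $\mathbb Z/2$, $\mathbb Z/3$ and $\mathbb Z/4$, for which $\theta=w_1$.

For the other two groups and $q>T^{w_1-\epsilon}$, the same lemma gives $I(\Phi[\lambda_{\mathfrak p}],T)\ll qT^{2\epsilon-w}$. The sum over primes is then $O(T^{3\tau/2+2\epsilon-w})$. This is $o(1)$ for small $\epsilon$, since $\theta=2w/3$.

*Primes, when $|G|\ge5$.* Put $u_{\mathfrak p}=\lambda_{\mathfrak p}-\mu_{\mathfrak p}$ away from the origin, and $u_{\mathfrak p}(0)=0$. Let $u_{\mathfrak p}^*$ be the function on $\mathbb P^1(K)$ obtained by reduction to $\mathbb P^1(\mathbb F_q)$. Let $\varpi$ be a uniformizer at $\mathfrak p$, viewed as an idele.

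The vectors divisible by $\varpi$ have total weight $q^{-2}I(|\Phi|,T/q)\ll q^{-2}$. Hence, for all $T>0$,
$$\begin{aligned}I(\Phi[\lambda_{\mathfrak p}],T)&=\mu_{\mathfrak p}I(\Phi,T)+I(\Phi[u_{\mathfrak p}],T)+O(q^{-2}),\\ I(\Phi[u_{\mathfrak p}],T)&=\langle u_{\mathfrak p}^*\rangle_{\Phi,T}+O(q^{-2}).\end{aligned}\tag{4.3}$$
The same holds with $\hat\Phi$ in place of $\Phi$. By Lemma 3.1(c) and (2.2), the terms $\mu_{\mathfrak p}$ contribute at most $\beta\int\Phi+o(1)$ to (2.1).

Now take Fourier transforms with respect to the pairing $ab'-a'b$. The function $u_{\mathfrak p}$ is constant on punctured lines and has mean zero. Summing over the lines $\ell\subset\mathbb F_q^2$ gives
$$\hat u_{\mathfrak p}(z)=q^{-2}\sum_\ell u_{\mathfrak p}(\ell)\,(q\,1_{z\in\ell}-1)=q^{-1}u_{\mathfrak p}(z).$$
Thus $\widehat{\Phi[u_{\mathfrak p}]}(z)=q^{-1}\hat\Phi[u_{\mathfrak p}](\varpi z)$. Poisson summation and (4.3) give the duality
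$$I(\Phi[u_{\mathfrak p}],T)=\frac q{T^2}I(\hat\Phi[u_{\mathfrak p}],q/T)=\frac q{T^2}\langle u_{\mathfrak p}^*\rangle_{\hat\Phi,q/T}+O(q^{-1}T^{-2}).$$

Multiply by $q^{-1/2}\log q\,\hat\phi(\log q/L)$ and sum over $P<q\le2P$, where $P\le T^\tau$. The error terms are harmless, and the main term is
$$\int_{C_{P/T}}\sum_{z\ne0}\ \sum_{P<q\le2P}\frac{u_{\mathfrak p}^*(z)\log q}{q^{3/2}}\,\hat\phi\Big(\frac{\log q}L\Big)\hat\Phi\big(s(P/q)tz\big)\,dt.\tag{4.4}$$
If $D(z)\ne0$, then $u_{\mathfrak p}^*(z)=\lambda_{E_z}(\mathfrak p)+O(q^{-1/2})$. GRH for $E_z$ gives [IK, Theorem 5.15]
$$\sum_{q\le Y}u_{\mathfrak p}^*(z)\log q\ll\sqrt Y\log^2(2YN_{E_z}).$$
If $D(z)=0$, this sum is trivially $O(\sqrt Y)$.

By (4.2), $\log N_{E_z}\ll L+\log(2+\|(tz)_\infty\|)$ in (4.4). Also, $\hat\Phi(s(P/q)\,\cdot)$ and its derivative in $\log q$ have a fixed rapidly decreasing majorant. Partial summation and (4.1) therefore bound (4.4) by
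$$O\big(P^{-1}L^2(P/T)^2\big)=O(PL^2/T^2).$$
Since $\tau<2$, the sum over dyadic $P$ is $o(1)$.

In all cases we have shown that $\langle r\rangle_{\Phi,T}\le(c/\sigma+\frac12+\beta)\int\Phi+o(1)$. Let $\sigma\to\theta$. ∎

## 5. Proof of Theorem A

Put $h_v(z)=H_v(f(z),g(z))^{1/(12\nu)}$. This function is positive and continuous on $K_v^2\setminus\{0\}$, and locally constant if $v$ is finite. It satisfies $h_v(t\cdot z)=|t|_vh_v(z)$.

Let $\Omega_{\mathfrak p}=\mathcal O_{\mathfrak p}^2\setminus\varpi\cdot\mathcal O_{\mathfrak p}^2$. For $\mathfrak p\notin S$, the reductions of $f$ and $g$ have no common zero other than the origin. Hence
$$\min\big(v_{\mathfrak p}(f)/4,\ v_{\mathfrak p}(g)/6\big)=\nu\min\big(v_{\mathfrak p}(a)/w_0,\ v_{\mathfrak p}(b)/w_1\big).$$
Since $\nu=1$ or $w_0=w_1=1$, it follows that $h_{\mathfrak p}=1$ on $\Omega_{\mathfrak p}$.

Fix an infinite place $v_0$. Define $\Omega\subset\mathbb A^2$ by the conditions
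$$z_{\mathfrak p}\in\Omega_{\mathfrak p}\ \text{ for all }\mathfrak p,\qquad1\le h_v(z_v)\le2\ \text{ for infinite }v\ne v_0,\qquad\prod_vh_v(z_v)\le1 .$$
This set is relatively compact and has positive volume.

For $z\in K^2\setminus\{0\}$, consider the ideles $t$ of norm $1/T$ with $t\cdot z\in\Omega$. This set is empty if $\prod_v h_v(z)>T$, and otherwise it is a translate of a fixed set. Unfolding gives, with a constant $C>0$,
$$\langle F\rangle_{1_\Omega,T}=CT^{-w}\sum_{[z]:\ \prod_vh_v(z)\le T}\frac{F(z)}{|\operatorname{Stab}(z)|}.\tag{5.1}$$
The sum runs over $K^\times$-orbits. For $D(z)\ne0$, the condition says that $E_z$ has height at most $T^{12\nu}$.

Relax the condition $z_{\mathfrak p}\in\Omega_{\mathfrak p}$ to integrality for $q>Q$, keeping only the factors $v\in S$ in $\prod_v h_v$. The indicator of the resulting set can be approximated from above and below, in integral, by compactly supported Schwartz–Bruhat functions. By (4.1), the relaxation changes $I(1_\Omega,T)$ by $O(\sum_{q>Q}q^{-w})$, uniformly in $T$. Letting $Q\to\infty$ and using Proposition 4.1, we obtain
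$$I(1_\Omega,T)\to\operatorname{vol}\Omega,\qquad\limsup_{T\to\infty}\langle r\rangle_{1_\Omega,T}\le B_G\operatorname{vol}\Omega.\tag{5.2}$$

It remains to pass from orbits to curves. Let $\mathcal T$ consist of those $z$ for which $fgD$ vanishes, or for which $E_z(K)[n]$ is larger than the corresponding group of the generic fibre. This set is $K^\times$-stable, and it is thin by Hilbert's irreducibility theorem [Se, §3.3]. So for infinitely many $\mathfrak p$, its $\mathfrak p$-integral points miss a fixed positive proportion of $\mathbb F_q^2$ [Se, §3.6]. Since $K^\times$ is dense in $K_{\mathfrak p}^\times$, the integral points of $K_{\mathfrak p}^\times\cdot\mathcal T$ miss the same classes.

Excluding these classes at many primes gives Schwartz–Bruhat majorants of $1_{\Omega\cap\mathbb A^\times\cdot\mathcal T}$ with arbitrarily small integral. By (4.1) and Proposition 4.1,
$$\langle(1+r)1_{\mathcal T}\rangle_{1_\Omega,T}\to0 .$$

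Outside $\mathcal T$, the group $E_z(K)[n]$ is constant and $\operatorname{Aut}E_z=\{\pm1\}$. Hence every curve arising there comes from the same number of orbits, and the stabilizers have constant order. Theorem A now follows from (5.1) and (5.2). ∎

## 6. An estimate beyond $X^{7/9}$

From now on $K=\mathbb Q$ and $G=0$. We keep the notation $Z_E$, $\kappa$, $\phi_{\sigma,\varepsilon}$ and $\lambda_p$, and reassign the other letters.

Put $A=X^{1/3}$, $B=X^{1/2}$ and $L=\log X$. Fix a real $W\in C_c^\infty(\mathbb R^2)$ with $\int W=1$, and define
$$\mathbb E\,\Theta=\frac1{AB}\sum_{a,b\in\mathbb Z}W(a/A,b/B)\,\Theta(a,b).$$

For odd $q>0$, let $\epsilon_q=1$ or $i$ according as $q\equiv1$ or $3\pmod4$. Using the Jacobi symbol, define
$$\begin{aligned}\ell_q(a,b)&=\frac1{\epsilon_qq}\sum_{x,k\bmod q}\Big(\frac kq\Big)e\Big(\frac{k(x^3+ax+b)}q\Big)\\&=\frac1{\epsilon_qq}\sum_{\substack{h,k\bmod q\\(k,q)=1}}\Big(\frac kq\Big)e\Big(\frac{h^3\bar k^2+ha+kb}q\Big).\end{aligned}\tag{6.1}$$
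These functions have the following properties.

* They are real, as the substitution $k\mapsto-k$ shows.
* For primes $p>3$ we have $\ell_p=-\lambda_p$, by Gauss's evaluation of the sum over $k$.
* They are multiplicative in $q$, by the Chinese remainder theorem and quadratic reciprocity.
* If $(j,q)=1$, then $\ell_q(j^4a,j^6b)=\ell_q(a,b)$, by rescaling $x$ and $k$.

A *bump* is a smooth function supported in $[\frac12,2]$, each of whose derivatives is bounded independently of $X$. We write $\lesssim$ for $\ll_\epsilon X^\epsilon$, with $\epsilon>0$ arbitrary.

**Proposition 6.1.** *Assume GRH for Dirichlet $L$-functions, and let $\omega_1,\omega_2$ be bumps.*

(i) *(Young.) For $P\ll X^{7/9}$,*
$$\sum_{p>2}\frac{\log p}{\sqrt p}\,\omega_1(p/P)\,\mathbb E\ell_p\lesssim(P/X^{7/9})^{3/2}+X^{-1/40}.$$

(ii) *There is an absolute constant $\eta\in(0,10^{-3})$ with the following property. Suppose that $N/X^{5/24}$ and $M/X^{41/72}$ both lie between constant multiples of $X^{-\eta}$ and $X^\eta$. Then for odd $d\ll X^\eta$,*
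$$\sum_p\ \sum_{\substack{n\ \mathrm{odd}\\ d\mid n}}\frac{\log p}{\sqrt{pn}}\,\omega_1(p/M)\,\omega_2(n/N)\,\mathbb E\ell_{pn}\ll X^{-2\eta}.$$

Note that $\frac5{24}+\frac{41}{72}=\frac79$. Steps 1 and 2 below adapt Young's argument [Y, §5].

*Proof.* In (ii) put $P=MN$ and take $\eta$ small.

**Step 1: Poisson summation and reciprocity.** Let $\check W(\xi)=\int W(x)e(x\cdot\xi)\,dx$. Apply Poisson summation to (6.1), and use
$$\frac{\bar k^2}q\equiv-\frac{\bar q}{k^2}+\frac1{qk^2}\pmod1 .$$
After modifying the bumps, either sum becomes $P^{-3/2}\Sigma$, where
$$\Sigma=\sum_{k\ne0}\sum_h\sum_{(q,2k)=1}\gamma_q\,\epsilon_q^{-1}\Big(\frac kq\Big)e\Big(-\frac{h^3\bar q}{k^2}\Big)e\Big(\frac{h^3}{qk^2}\Big)\check W\Big(\frac{hA}q,\frac{kB}q\Big).$$
In (i) we have $\gamma_p=\omega_1(p/P)\log p$. In (ii) we have $\gamma_{pn}=1_{d\mid n}\,\omega_1(p/M)\omega_2(n/N)\log p$.

Let $\chi$ be a Dirichlet character of modulus $X^{O(1)}$. Let $\delta_\chi$ be $1$ if $\chi$ is principal and $0$ otherwise. By Mellin inversion, GRH and its consequence the Lindelöf hypothesis give, for any bump $\omega$ and $Y\le X^{O(1)}$,
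$$\begin{aligned}\sum_h\omega(h/Y)\chi(h)h^{it}&\lesssim(1+|t|)^\epsilon Y^{1/2}+\delta_\chi Y(1+|t|)^{-5},\\ \sum_q\gamma_q\chi(q)q^{it}&\lesssim(1+|t|)^\epsilon P^{1/2}+\delta_\chi P(1+|t|)^{-5}.\end{aligned}\tag{6.2}$$
In case (ii), the second sum is the product of a sum over $p$ and a sum over $n$.

Put $H_1=P/A$ and $H_2=P/B$, so that $H_1^3=PH_2^2$. Up to a negligible error, we may restrict to $|h|\lesssim H_1$ and $|k|\lesssim H_2$. The terms with $h=0$ contribute $\lesssim PH_2$, which is acceptable.

Separate the two signs of $h$, and insert a smooth dyadic partition $\omega(|h|/H)$. Let $g$ be the largest divisor of $h$ composed of primes dividing $k$. Call the resulting pieces $\Sigma(H,k,g)$. For each $k$ there are $\lesssim1$ pieces.

**Step 2: a bound for every piece.** Put $\Lambda=H^3/(Pk^2)$. On the support of the piece, Fourier inversion in $\log|h|$ and $\log q$ gives
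$$e\Big(\frac{h^3}{qk^2}\Big)\check W\Big(\frac{hA}q,\frac{kB}q\Big)=\iiint m_0(t_1,t_2)m_1(t)\,|h|^{i(t_1+3t)}q^{i(t_2-t)}\,dt_1\,dt_2\,dt.$$
Here $m_0$ decays rapidly, uniformly in all parameters, because $\check W$ is a Schwartz function. Up to a factor of constant modulus, $m_1$ is the Fourier transform of a fixed smooth cutoff times $s\mapsto e(\pm\Lambda e^s)$. Therefore
$$\int|m_1(t)|(1+|t|)^\epsilon dt\lesssim(1+\Lambda)^{1/2},\qquad m_1(t)\ll\frac{1+|t|}{1+\Lambda}.$$
The first bound follows from Cauchy–Schwarz and Plancherel, and the second from integration by parts.

Write $h=\pm gh'$ with $(h',k)=1$, and put $c=k^2/(k^2,g^3)$. Then $-h^3\bar q/k^2\equiv yh'^3\bar q/c\pmod 1$ for a fixed unit $y$ modulo $c$. Expand in Gauss sums:
$$e(yh'^3\bar q/c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\tau(\bar\chi)\,\chi(y)\chi^3(h')\bar\chi(q),\qquad|\tau(\bar\chi)|\le\sqrt c.$$
Also write $\epsilon_q^{-1}$ as a combination of the two characters $\xi$ modulo 4. The sum over $h'$ now carries $\chi^3$, and the sum over $q$ carries $\bar\chi\xi\big(\frac k\cdot\big)$. Each of these is principal for $\lesssim1$ characters $\chi$.

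If both are principal, then so are $\chi^2$ and $\chi^3$. In that case $\chi$ is principal, $|\tau(\bar\chi)|\le1$, and $|k|$ is a square. Hence (6.2) gives
$$\Sigma(H,k,g)\lesssim\sqrt{c(1+\Lambda)}\sqrt{\frac{HP}g}+HP^{1/2}+\frac{H^{1/2}P}{\sqrt{cg}}+1_{|k|=\square}\,\frac{HP}{cg(1+\Lambda)}.\tag{6.3}$$

We sum the last three terms over all pieces, using $k^2\mid cg^3$. For the third term, $cg\ge\operatorname{rad}(k)$ and $\sum_k\operatorname{rad}(k)^{-1/2}\lesssim H_2^{1/2}$.

For the fourth term, $H/(1+\Lambda)\le(Pk^2)^{1/3}$. If $|k|=j^2$, then $v_l(cg)\ge\lceil4v_l(j)/3\rceil$ for every prime $l$. So $|k|^{2/3}/(cg)\le\prod_{l\,\|\,j}l^{-2/3}$. There are $O(\sqrt J)$ powerful numbers up to $J$, so this product has sum $O(\sqrt J)$ over $j\le J$.

The last three terms therefore contribute to $P^{-3/2}\Sigma$ at most
$$\begin{aligned}&\lesssim P^{-3/2}\big(H_1H_2P^{1/2}+(H_1H_2)^{1/2}P+H_2^{1/4}P^{4/3}\big)\\&=PX^{-5/6}+(PX^{-5/6})^{1/2}+P^{1/12}X^{-1/8}\ll X^{-1/40}.\end{aligned}$$

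Since $c(1+\Lambda)\le k^2+H^3/P\lesssim H_2^2$, the first term of (6.3) contributes
$$\lesssim\frac1{H_2}\Big(\frac P{X^{7/9}}\Big)^{3/2}\Big(\frac H{gH_1}\Big)^{1/2}\tag{6.4}$$
for each piece. Summing over $k$ proves (i).

For (ii), put $\rho=12\eta$. Call a piece *good* if
$$H>H_1X^{-\rho},\qquad|k|>H_2X^{-\rho},\qquad g\le X^\rho,$$
and the powerful part of $k$ is at most $X^\rho$. The last condition fails for $\lesssim H_2X^{-\rho/2}$ values of $k$. By (6.4), the pieces that are not good contribute $\lesssim X^{3\eta-\rho/2}+X^{-1/40}\ll X^{-3\eta}$.

**Step 3: Poisson summation in $h$ and $n$.** From now on, $\preceq$ means $\ll X^{C\eta}$ with an absolute constant $C$. Up to such factors,
$$P=X^{56/72},\quad H=H_1=X^{32/72},\quad|k|=H_2=X^{20/72},\quad N=X^{15/72},\quad M=X^{41/72}.$$
We may assume $(d,k)=1$, since otherwise the piece is empty. Also $p\nmid k$, by size.

Write $k=k_0k_1$, where $k_1$ is the largest positive divisor of $k$ coprime to $6g$. For a good piece $|k_0|\le6gX^\rho$. Thus $r=8dgk_0^2$ satisfies $r\preceq1$ and $(r,k_1)=1$. Fix $H$, $g$, $k_0$, the sign of $h$, and the classes of $h,n,p$ modulo $r$. There are $\preceq1$ choices.

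The only remaining arithmetic restriction on $h$ and $n$ is $(hn,k_1)=1$. By quadratic reciprocity and the Chinese remainder theorem, the arithmetic factor in $\Sigma$ equals
$$\Big(\frac{pn}{k_1}\Big)e\Big(-\frac{h^3\,\overline{mn}}{k_1^2}\Big),\qquad m=pk_0^2,$$
times a bounded factor depending only on $k$ and the fixed classes. The smooth factor is
$$\Xi_p(h,n)=\omega(\pm h/H)\,\omega_2(n/N)\,e\Big(\frac{h^3}{pnk^2}\Big)\check W\Big(\frac{hA}{pn},\frac{kB}{pn}\Big).$$
As $\Lambda\preceq1$, each derivative of $\Xi_p$ in $\log|h|$, $\log n$ or $\log p$ costs a factor $\preceq1$.

Apply Poisson summation in $(h,n)$ modulo $rk_1^2$. Up to a negligible error, the dual variables satisfy $|u|\le U$ and $|v|\le V$, where
$$U=X^{8/72+C\eta},\qquad V=X^{25/72+C\eta}.$$
The frequency $(u,v)$ contributes $r^{-2}k_1^{-4}\,\hat\Xi_p\big(u/(rk_1^2),v/(rk_1^2)\big)\,\mathfrak S$, times a bounded factor independent of $p$. Here, with $u'=u\bar r$ and $v'=v\bar r$,
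$$\mathfrak S=\sum_{h,n\in(\mathbb Z/k_1^2)^\times}\Big(\frac{pn}{k_1}\Big)e\Big(\frac{\Psi(h,n)}{k_1^2}\Big),\qquad\Psi=-\frac{h^3}{mn}+u'h+v'n .$$

Shift $h$ and $n$ by multiples of $k_1$. This shows that only the critical points of $\Psi$ modulo $k_1$ contribute, each with weight $k_1^2$. They are the unit solutions of
$$3h^2\equiv u'mn,\qquad h^3\equiv-v'mn^2\pmod{k_1}.$$
There are none unless $(uv,k_1)=1$. In that case there is exactly one:
$$h=-\frac{mu'^2}{9v'},\qquad n=\frac{mu'^3}{27v'^2}.$$
Evaluating at the lift to $\mathbb Z/k_1^2$ given by the same formulas, we find
$$\mathfrak S=k_1^2\Big(\frac{3ur}{k_1}\Big)e\Big(-\frac{p\,k_0^2u^3\,\overline{27r^2v}}{k_1^2}\Big).$$
The Jacobi symbol no longer involves $p$, and the phase is linear in $p$. Note that $uv\ne0$, because $k_1>1$. By reciprocity, the exponential equals
$$e(p\vartheta)\,e\Big(-\frac{pk_0^2u^3}{27r^2vk_1^2}\Big),\qquad\vartheta=\frac{k_0^2u^3\,\bar k_1^{\,2}}{27r^2v}\in\mathbb Q/\mathbb Z.\tag{6.5}$$

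**Step 4: the large sieve.** Fix $u$, and restrict to a dyadic range $|v|\asymp V_0\le V$. Let $R(\vartheta)$ count the pairs $(k_1,v)$ giving the fraction $\vartheta$.

Suppose $\vartheta$ has reduced denominator $s$. Then $27r^2|v|/s$ divides $k_0^2u^3$, so $s$ determines $v$ up to $\lesssim1$ choices. Given $v$ and $\vartheta$, the unit $k_1^2$ is determined modulo $s$. Hence $R(\vartheta)\lesssim1+H_2/s$, and there are $\lesssim H_2$ pairs with denominator $s$. Therefore
$$\sum_\vartheta R(\vartheta)^2\lesssim H_2\sum_{s\le27r^2V}(1+H_2/s)\preceq H_2V.\tag{6.6}$$

The second phase in (6.5) has size $\preceq MU^3/(V_0H_2^2)\preceq V/V_0$. Cut the range of $p$ into $O(V/V_0)$ intervals of length $M_0=MV_0/V\ge1$. The product of this second exponential with $\hat\Xi_p$ is $\preceq H_1N$, and its derivative in $p$ is $\preceq H_1N/M_0$. Both bounds are uniform in $k_1,u,v$.

Partial summation removes this weight at a cost $\preceq H_1N$. It leaves sums over intervals $J$ that have length at most $M_0$ and do not depend on $k_1$ or $v$. Their coefficients $\alpha_p\ll L$ are also independent of $k_1$ and $v$.

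The large sieve [IK, Theorem 7.11] states that
$$\sum_\vartheta\Big|\sum_{p\in J}\alpha_pe(p\vartheta)\Big|^2\ll(Q^2+M_0)\sum_{p\in J}|\alpha_p|^2,$$
where $\vartheta$ runs over the fractions with denominator at most $Q$. Here $Q\preceq V_0$. With Cauchy–Schwarz and (6.6), this gives
$$\sum_{k_1,v}\Big|\sum_{p\in J}\alpha_pe(p\vartheta)\Big|\preceq(H_2V)^{1/2}(V_0^2+M_0)^{1/2}M_0^{1/2}.$$
Summing over the $O(V/V_0)$ intervals gives
$$\preceq(H_2V)^{1/2}(VV_0+M)^{1/2}M^{1/2}\preceq H_2^{1/2}V^{3/2}M^{1/2}.$$

Finally sum over $u$, $V_0$ and the fixed data. The good pieces contribute to $\Sigma$
$$\preceq\frac{H_1N}{H_2^2}\,U\,H_2^{1/2}V^{3/2}M^{1/2}\preceq X^{(32+15-40+8+10+37.5+20.5)/72}=X^{83/72}.$$
Since $P^{-3/2}\preceq X^{-84/72}$, their contribution to $P^{-3/2}\Sigma$ is $O(X^{-1/72+C\eta})$. This is $O(X^{-2\eta})$ for a sufficiently small absolute $\eta$. ∎

## 7. Proof of Theorem B

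### 7.1. Smoothing

Let $W_0\in C_c^\infty(\mathbb R^2)$ majorize the indicator of $[-1,1]^2$. Let $Q\ge6$ be the product of the primes up to some fixed bound, and put $C_0=\prod_{p\mid Q}(1-p^{-10})\int W_0$. Define the positive functional
$$\mathbb E^+\Theta=\frac1{C_0AB}\sum_{a,b}{}'\,W_0(a/A,b/B)\,\Theta(a,b).$$
The sum omits the pairs for which $p^4\mid a$ and $p^6\mid b$ for some $p\mid Q$.

Suppose $\Theta$ is a function of the $\ell_n$ with $(n,Q)=1$. Then Möbius inversion and the invariance of $\ell_n$ give $\mathbb E^+\Theta=\mathbb E\Theta$, where $\mathbb E$ is formed with
$$W(x,y)=C_0^{-1}\sum_{j\mid Q}\mu(j)W_0(j^4x,j^6y),\qquad\int W=1.$$

Write $r$ and $Z(\phi)$ for the analytic rank and the zero sum of $y^2=x^3+ax+b$. Set both equal to $0$ at singular pairs. We have $|\mathcal E_{\mathbb Q,0}(X)|\sim4AB/\zeta(10)$, and $C_0$ can be made arbitrarily close to $4/\zeta(10)$. So it suffices to prove
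$$\limsup_{X\to\infty}\mathbb E^+r\le\frac{25}{14}-\delta$$
with $\delta>0$ independent of $W_0$ and $Q$.

For a test function $\phi$, put
$$\Pi(\phi)=\frac2L\sum_{p\nmid Q}\Big(\frac{\ell_p\log p}{\sqrt p}\hat\phi\Big(\frac{\log p}L\Big)+\frac{(2-\ell_p^2)\log p}p\hat\phi\Big(\frac{2\log p}L\Big)\Big).$$
By (2.1), uniformly over the nonsingular pairs in the support of $\mathbb E^+$,
$$Z(\phi)=\hat\phi(0)\frac{\log N_E}L+\Pi(\phi)+o(1),\qquad\log N_E\le L+O(1).\tag{7.1}$$
The singular pairs have total weight $o(1)$, and $\Pi(\phi)=O(1)$ on them.

Fix $\eta$ as in Proposition 6.1. Let $\frac79-\frac\eta3<\sigma<\frac79$ and $0<\varepsilon<\frac79-\sigma$, and put $\phi=\phi_{\sigma,\varepsilon}$. For $p\le X^{7/18}$, summing over $b$ first and using Lemma 3.1(a) gives $\mathbb E\ell_p^2=1+O(p^{-1/2}+A^{-1})$. Together with Proposition 6.1(i) and (2.2), this yields
$$\mathbb E^+r+\mathbb E^+Z^*\le\frac1\sigma+\frac12+o(1),\qquad Z^*:=\sum_{\gamma\ne0}\phi\Big(\frac{\gamma L}{2\pi}\Big).\tag{7.2}$$
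Young's bound comes from discarding $Z^*$. We show instead that its mean is bounded below.

### 7.2. A test function controlled by $Z^*$

Fix a smooth $\psi\ge0$ supported within $\eta/3$ of $5/24$, with $\int\psi^2=1$. Put $\psi_\varepsilon=\psi*\varepsilon^{-1}\hat\kappa(\cdot/\varepsilon)$, and take $\varepsilon$ so small that $\int\psi\psi_\varepsilon\ge\frac12$. Define a test function $f$ by
$$\hat f(t)=\psi_\varepsilon(|t|)-\psi_\varepsilon(\sigma-|t|).$$
By Fourier inversion,
$$f(x)=4\kappa(\varepsilon x)\sin(\pi\sigma x)\int\psi(t)\sin\big(\pi(\sigma-2t)x\big)\,dt.$$
Hence $f(0)=\hat f(0)=0$ and $|f(x)|\le4\pi|x\hat\psi(x)|\sqrt{\phi(x)}$.

Put
$$c_j=\sup_{|x-j|\le1}4\pi|x\hat\psi(x)|,\qquad F(x)=2\sum_{j\in\mathbb Z}c_j\,\kappa\Big(\frac{x-j}{20}\Big).$$
Then $F$ is a test function depending only on $\psi$ and $\kappa$, and $\operatorname{supp}\hat F\subset(-\frac1{20},\frac1{20})$. Since $\kappa\ge\frac12$ on $[-\frac1{20},\frac1{20}]$, we have $|f|\le F\sqrt\phi\le F$.

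The zeros at the central point do not contribute to $Z(f)$. So Cauchy–Schwarz gives $Z(f)^2\le\|F\|_\infty Z^*Z(F)$. Also $|Z(f)|\le Z(F)$. Combining the two bounds gives $Z(f)^2\le(\|F\|_\infty Z^*Z(F)^3)^{1/2}$, and therefore
$$\big(\mathbb E^+Z(f)^2\big)^2\le\|F\|_\infty\cdot\mathbb E^+Z^*\cdot\mathbb E^+Z(F)^3.\tag{7.3}$$

A product of four functions $\ell_p$ with $p\le X^{1/20}$ has period at most $X^{1/5}$. Up to a negligible error, its average is thus its mean over a period. For that mean, the $\ell_p$ with distinct $p$ are independent, have mean zero, and are bounded by 2. So the part of $\Pi(F)$ that is linear in the $\ell_p$ has fourth moment
$$\ll_F\Big(L^{-2}\sum_{p\le X}\frac{\log^2p}p\Big)^2+o(1)\ll_F1.$$
The other part of $\Pi(F)$ is bounded pointwise. By (7.1),
$$\limsup_{X\to\infty}\mathbb E^+Z(F)^3\le C_F,\tag{7.4}$$
where $C_F$ depends only on $F$.

### 7.3. A lower bound for the second moment of $Z(f)$

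Let $\theta_d$, for $d\le R=X^\eta$, be Selberg's sieve weights [IK, §6.5], and put $\beta_n=\sum_{d\mid n}\theta_d$. They satisfy $\theta_1=1$, $|\theta_d|\le1$ and
$$\sum_{n\le x}\beta_n^2=\frac x{G(R)}+O(R^2),\qquad G(R)=\sum_{d\le R}\frac{\mu^2(d)}{\varphi(d)}\ge\log R.$$
Define
$$Y=\sum_{(n,Q)=1}\frac{\beta_n}{\sqrt n}\,\psi\Big(\frac{\log n}L\Big)\ell_n .$$

By (6.1), the frequencies of $\ell_n$ in the variable $b$ are fractions with exact denominator $n$. Let $n,n'\le X^{5/24+\eta}$ be odd. Then $nn'$ is smaller than $B$ by a power of $X$, and $n$ is smaller than $A$ by a power of $X$. So Poisson summation gives
$$\mathbb E\,\ell_n\ell_{n'}=1_{n=n'}\frac{\varphi(n)}n+O(X^{-10}).\tag{7.5}$$
By partial summation,
$$\mathbb E^+Y^2\le\sum_n\frac{\beta_n^2}n\psi\Big(\frac{\log n}L\Big)^2+o(1)\le\frac1\eta+o(1).\tag{7.6}$$

We now compute $\mathbb E[Y\,\Pi(f)]$. There are three kinds of terms.

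*Squares of primes.* Here $\log p/L$ is within $\eta$ of $5/48$ or of $41/144$. So $n\ne p$ and $np\le X^{71/144+2\eta}$, which is smaller than $B$ by a power of $X$. Every $b$-frequency of $\ell_n(2-\ell_p^2)$ is at distance at least $1/(np)$ from $\mathbb Z$. These terms are negligible.

*Primes near $X^{41/72}$.* These come from $\psi_\varepsilon(\sigma-|t|)$, and for them $\ell_n\ell_p=\ell_{pn}$. For odd $n$, expand $\beta_n1_{(n,Q)=1}$ into $O(X^\eta)$ conditions $d\mid n$, with bounded coefficients and $d\ll X^\eta$. Apply smooth dyadic partitions to $p$ and $n$. By Proposition 6.1(ii), these terms total $O(L^2X^{-\eta})$.

*Primes near $X^{5/24}$.* By (7.5) only $n=p$ contributes, and $\beta_p=1$ because $p>R$. These terms give
$$\frac2L\sum_p\frac{\log p}p\,(\psi\psi_\varepsilon)\Big(\frac{\log p}L\Big)+o(1)=2\int\psi\psi_\varepsilon+o(1)\ge1+o(1).$$

Thus $\mathbb E^+[Y\,\Pi(f)]\ge1+o(1)$. Since $\hat f(0)=0$, formula (7.1) shows that $\mathbb E^+(Z(f)-\Pi(f))^2=o(1)$. Cauchy–Schwarz and (7.6) now give
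$$\liminf_{X\to\infty}\mathbb E^+Z(f)^2\ge\eta.\tag{7.7}$$

### 7.4. Conclusion

By (7.3), (7.4) and (7.7),
$$\liminf_{X\to\infty}\mathbb E^+Z^*\ge\delta:=\frac{\eta^2}{\|F\|_\infty C_F}>0.$$
This constant does not depend on $W_0$, $Q$, $\sigma$ or $\varepsilon$. Insert it in (7.2) and let $\sigma\to7/9$. We obtain
$$\limsup_{X\to\infty}\mathbb E^+r\le\frac97+\frac12-\delta=\frac{25}{14}-\delta,$$
which proves Theorem B. ∎

## References

[BZ] S. Baier and L. Zhao, *On the low-lying zeros of Hasse–Weil L-functions for elliptic curves*, Adv. Math. 219 (2008).

[Br] A. Brumer, *The average rank of elliptic curves I*, Invent. Math. 109 (1992).

[CJ] P. J. Cho and K. Jeong, *Average analytic rank of elliptic curves with prescribed torsion*, arXiv:2005.06862.

[CJP] P. J. Cho, K. Jeong and J. Park, *The average analytic rank of elliptic curves with prescribed level structure*, arXiv:2312.05817.

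[D1] P. Deligne, *Formes modulaires et représentations ℓ-adiques*, Séminaire Bourbaki, exposé 355 (1969).

[D2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[GGOS] D. A. Goldston, S. M. Gonek, A. E. Özlük and C. Snyder, *On the pair correlation of zeros of the Riemann zeta-function*, Proc. London Math. Soc. 80 (2000).

[HB] D. R. Heath-Brown, *The average analytic rank of elliptic curves*, Duke Math. J. 122 (2004).

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS Colloquium Publications 53, 2004.

[Mi] P. Michel, *Rang moyen de familles de courbes elliptiques et lois de Sato–Tate*, Monatsh. Math. 120 (1995).

[Ph] T. Phillips, *Average analytic ranks of elliptic curves over number fields*, arXiv:2205.09527.

[PS] T. Phillips and S. Sharma, *Upper bounds for moments of analytic ranks of elliptic curves over number fields*, arXiv:2607.15998.

[Se] J.-P. Serre, *Topics in Galois Theory*, Jones and Bartlett, 1992.

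[Y] M. P. Young, *Low-lying zeros of families of elliptic curves*, J. Amer. Math. Soc. 19 (2006), 205–250.
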